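\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath}
\usepackage{fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathrm{b}}

\title{Percolation on evolving $k$-trees: the phase diagram and the size of the giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the effect of random edge failures on the network models based on evolving $k$-trees. These include ordered increasing $k$-trees, random $k$-trees and random Apollonian networks. For every model we prove a law of large numbers for the largest component, find the threshold, and describe the emergence of the giant component. Its density is asymptotically equivalent to $Cp^{(\tau-1)/(3-\tau)}$, $Ce^{-c/p}$ or $Ce^{-c/\sqrt{p-p_c}}$, according as the degree exponent $\tau$ is smaller than, equal to or larger than three. The constants $c$ and $p_c$ are explicit. In the one remaining model the transition is discontinuous. For random $2$-trees we obtain a closed formula valid for all $p$, and for $\tau<3$ we follow the giant component down to the critical window.
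\end{abstract}

\maketitle

\section{Introduction}

A basic test for a network model is its behaviour under random failures. One keeps each edge independently with probability $p$ and asks for the limiting proportion $\theta(p)$ of nodes in the largest component. Bollob\'as and Riordan \cite{BR03} showed that the Barab\'asi--Albert graph keeps a giant component for every $p>0$, and Riordan \cite{Rio05} found the asymptotics of $\log\theta(p)$, which is of order $-1/p$. For preferential attachment networks with degree exponent $\tau>3$, Eckhoff, M\"orters and Ortgiese \cite{EMO18} proved that $\log\theta(p)\sim-c/\sqrt{p-p_c}$. For $2<\tau<3$, M\"orters and Sch\"atze \cite{MS26} recently analysed the case $p\to0$ for an inhomogeneous random graph of preferential attachment type, and conjectured that their findings hold for growing graphs with infinite degree variance in general. All these graphs are locally tree-like, so they lack the high clustering of real networks.

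Evolving $k$-trees were proposed to repair this defect. Here each new node is joined to all nodes of an existing $k$-clique. Choosing the clique uniformly gives random $k$-trees \cite{DMS01,Gao09}, and using each clique at most once gives random Apollonian networks \cite{ZYW05}. Panholzer and Seitz \cite{PS10} introduced a preferential rule, which gives ordered increasing $k$-trees, and established a power law, high clustering and logarithmic distances for it. The whole family is treated in \cite{PS14}, and it is known in physics as network geometry with flavor \cite{BR16}.

We know of no rigorous result on percolation for these models. There are simulations \cite{ZYW05} and renormalization analyses of hierarchical relatives, which are built generation by generation. The latter predict a vanishing threshold \cite{Dor03,AMHA08}, transitions of infinite order \cite{BHN09,BKZ19} and discontinuous transitions \cite{BSZ12}. Dorogovtsev \cite{Dor03} also covers random $2$-trees as a limiting case. His approximation, which he presents as qualitative, suggests a giant component of density roughly $e^{-2/p}$.

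In this work we find the threshold and the type of the transition for the whole family. In every continuous case we obtain the asymptotics of $\theta$ itself, not only of its logarithm. For ordered increasing $k$-trees we show that $\theta(p)\sim Cp^{(k+1)/(k-1)}$, for random Apollonian networks that $\theta(p)\sim Ce^{-1/(2p)}$, and for random $2$-trees that $\theta(p)\sim8e^{1-1/p}$, as a consequence of an exact formula. For $\tau<3$ we confirm, for graphs that are far from locally tree-like, the predictions of \cite{MS26} on the location of the critical window and on the size of the largest component in and above it. We do not treat their predictions on the limit law inside the window or on the regime below it.

Our approach combines the decomposition at the root-clique, used in \cite{PS10} for distances, with the continuous-time embedding of Athreya and Karlin \cite{AK68}. It leads to a closed system of ordinary differential equations for the connections between the root nodes and for the mean size of their components. This system is a continuous analogue of the recursions in \cite{Dor03,BSZ12,BKZ19}, from which we take the idea of following these two quantities together. The phase transition comes from the slow passage of the solution near an equilibrium. A second moment argument then transfers the results to the random graph.

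\section{Evolving $k$-trees}

Fix $k\ge2$ and $s\in[0,\infty)\cup\{-1,-\frac12,-\frac13,\dots\}$, and put
\[
\lambda=k+s,\qquad a=\lambda-2,\qquad \tau=2+\frac1{a+1}.
\]
The graph $G_0$ is the root-clique $K_0=\{0_1,\dots,0_k\}$. A $k$-clique that has received $j$ children has \emph{weight} $1+sj$. To obtain $G_n$ from $G_{n-1}$ we choose a $k$-clique $K$ with probability proportional to its weight, and join a new node, a \emph{child} of $K$, to all nodes of $K$. This creates $k$ cliques of weight $1$, so the total weight of $G_n$ is $1+\lambda n$.

The values $s=1$ and $s=0$ give ordered increasing $k$-trees and random $k$-trees. The value $s=-1/d$ is the saturation rule with at most $d$ children per clique, and $(k,s)=(3,-1)$ is the random Apollonian network. The number $\tau$ is the degree exponent \cite{PS10,PS14,BR16}, with $\tau=\infty$ for $(k,s)=(2,-1)$. We use it only as notation.

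In continuous time every clique receives children at a rate equal to its weight. Let $N(t)$ be the number of inserted nodes at time $t$, and let $G(t)=G_{N(t)}$. The total rate depends only on $N(t)$, so the sequence $(G_n)$ is independent of the process $N$.

Let $H(t)$ be $G(t)$ without the edges inside $K_0$. It is the union of \emph{branches}, one for each child of $K_0$, and the branches are independent given their birth times. A branch of age $r$ consists of the child $c$, its $k$ edges to $K_0$, and independent copies $H_1,\dots,H_k$ of $H(r)$, where $H_i$ is rooted at $K_0\setminus\{0_i\}\cup\{c\}$.

We recall some facts about the birth process $J$ that starts at $0$ and jumps from $j$ to $j+1$ at rate $w+\sigma j$. For $\sigma\ge0$ its jump times $\tau_i$ form a Poisson process with intensity $\xi e^{\sigma r}dr$, where $\xi$ is gamma distributed with mean $w$ and variance $w\sigma$ (and $\xi=w$ if $\sigma=0$). For $\sigma<0$ and integer $w/|\sigma|$, they are $w/|\sigma|$ independent exponential times of rate $|\sigma|$. In both cases
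\begin{equation}\label{pgf}
\E\prod_{\tau_i\le t}\bigl(1-f(\tau_i)\bigr)=\Bigl(1+\sigma\int_0^te^{\sigma r}f(r)\,dr\Bigr)^{-w/\sigma},
\end{equation}
with the usual limit for $\sigma=0$. The first two factorial moment densities are $we^{\sigma r}$ and $w(w+\sigma)e^{\sigma(r+r')}$. If $\sigma,w>0$, then $e^{-\sigma t}J(t)$ converges almost surely and in $L^2$ to a gamma variable.

The following are birth processes with $w=1$:
\begin{itemize}
\item the number of children of $K_0$, with $\sigma=s$;
\item the number $N(t)$, with $\sigma=\lambda$;
\item the number of inserted neighbours of $0_1$, with $\sigma=a+1$;
\item the number of inserted common neighbours of $0_1$ and $0_2$, with $\sigma=a$.
\end{itemize}
For instance, a new common neighbour adds $s$ to the weight of its parent clique and creates $k-2$ cliques containing both nodes.

\section{Parameters studied and results}

\subsection{Parameters studied}
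Each edge is \emph{open} with probability $p\in(0,1)$, independently of everything else. Two nodes are \emph{joined} if an open path connects them. The random variables $L_{n,1}$ and $L_{n,2}$ are the numbers of nodes in the largest and second largest open component of $G_n$. Probabilities refer to both the graph and the percolation.

The letter $C$ denotes positive finite constants that may depend on $k$ and $s$ and may change from line to line.

\subsection{Results}

\subsubsection*{The giant component}

\begin{theorem}\label{t1}
For all $k$, $s$ and $p$ there is a number $\theta(p)\in[0,1]$ such that $L_{n,1}/n\to\theta(p)$ and $L_{n,2}/n\to0$ in probability. If $\tau\le3$, then $\theta(p)>0$ for every $p$.
\end{theorem}

The next four theorems cover all models. Indeed, $a=0$ holds only for $(k,s)=(2,0)$ and $(3,-1)$, and $a<0$ holds only for $k=2$ and $s<0$.

\subsubsection*{Degree exponent below three}

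\begin{theorem}\label{t2}
Let $a>0$, that is, $2<\tau<3$. There is a constant $C_{k,s}\in(0,\infty)$ such that
\[
\theta(p)\sim C_{k,s}\,p^{\frac{\tau-1}{3-\tau}}\qquad(p\to0).
\]
Now let $p=p_n\to0$, and put $\varphi_n=p_n\,n^{\frac{3-\tau}{2(\tau-1)}}$.
\begin{itemize}
\item If $\varphi_n\to\infty$, then $L_{n,1}/(n\theta(p_n))\to1$ and $L_{n,2}/(n\theta(p_n))\to0$ in probability.
\item If $\varphi_n$ is bounded away from $0$ and $\infty$, then $L_{n,1}/\sqrt n$ and $\sqrt n/L_{n,1}$ are both tight.
\end{itemize}
\end{theorem}

For ordered increasing $k$-trees the exponent is $(k+1)/(k-1)$, and the window lies at $p\asymp n^{-(k-1)/(2k+2)}$.

\subsubsection*{Degree exponent three}

\begin{theorem}\label{t3}
For random $2$-trees and every $p$ we have, with $x=(1-p)/p$,
\[
\theta(p)=\frac{e^{-2x}}{x^2}\int_0^x\frac{y}{1+y}\Bigl(8(1+y^2)e^y-6\Bigr)dy .
\]
In particular, $\theta(p)\sim8e^{1-1/p}$ as $p\to0$.
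\end{theorem}

\begin{theorem}\label{t4}
For random Apollonian networks there is a constant $C\in(0,\infty)$ such that $\theta(p)\sim Ce^{-1/(2p)}$ as $p\to0$.
\end{theorem}

\subsubsection*{Degree exponent above three}

\begin{theorem}\label{t5}
Let $k=2$ and $s=-1/d$.
\begin{itemize}
\item If $d=1$, then $\theta(p)=0$ for $p<\frac12$, whereas $\theta(\frac12)>0$.
\item If $d\ge2$, then $\theta(p)>0$ if and only if
\[
p>p_c:=1-\frac{(2d-1)^{2d-1}}{(2d-2)^{d-1}(2d)^d}.
\]
Let $\eta$ be the smaller root of $\eta^2-\frac{3d-2}{d}\eta+\frac{4(d-1)^2}{d(2d-1)}=0$. There is a constant $C_d\in(0,\infty)$ such that, as $p\downarrow p_c$,
\[
\theta(p)\sim C_d\exp\Bigl(-\frac{c_d}{\sqrt{p-p_c}}\Bigr),\qquad
c_d=\pi\eta\sqrt{\frac{2d^3(1-p_c)}{(d-1)(2d-1)}} .
\]
\end{itemize}
\end{theorem}

For example, $d=2$ gives $p_c=5/32$ and $c_2=\pi(3-\sqrt3)/\sqrt2$. The thresholds are those of the corresponding hierarchical lattices, see \cite[Eq.~(7)]{BKZ19}.

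\subsubsection*{Ising and Potts models}
Colour the nodes of $G_n$ with $\ell\ge2$ colours, giving a colouring the weight $e^{\beta}$ for each monochromatic edge, where $\beta>0$. Let $P_n$ be the probability that two independent uniform nodes have the same colour. The order parameter is $\mathcal O_n=\bigl((\ell P_n-1)/(\ell-1)\bigr)^{1/2}$.

\begin{coroll}\label{c1}
With $p=1-e^{-\beta}$ we have
\[
\theta\Bigl(\frac{p}{p+\ell(1-p)}\Bigr)\le\liminf_{n\to\infty}\mathcal O_n\le\limsup_{n\to\infty}\mathcal O_n\le\theta(p).
\]
Hence the model is ordered at all temperatures if and only if $\tau\le3$. For $\tau<3$ both limits are of order $\beta^{(\tau-1)/(3-\tau)}$ as $\beta\to0$.
\end{coroll}

\section{Proof of the results}

\subsection{A system of differential equations}

Let $R(t)$ be the number of inserted nodes of $H(t)$ that are joined to $K_0$. Let $q(t)$ be the probability that $0_1$ and $0_2$ are not joined in $H(t)$. We write
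\[
M(t)=\E R(t),\qquad S(t)=\E R(t)^2,\qquad \tilde M=M+\frac1\lambda,\qquad m(t)=\lambda e^{-\lambda t}\tilde M(t).
\]
A superscript $\br$ denotes the corresponding quantity for a single branch of age $t$. Let $D(t)$ be the expected number of nodes in such a branch that are joined to $c$ but not to $K_0$.

\begin{lemma}\label{l1}
The function $m$ decreases from $m(0)=1$ to a limit, which we call $\theta=\theta(p)$. Moreover,
\begin{equation}\label{theta}
\theta=m(t)\exp\Bigl(-\int_t^\infty h(r)\,dr\Bigr),\qquad\text{where}\quad h:=\lambda-\frac{\tilde M'}{\tilde M}=\frac{D}{\tilde M}\le Cq .
\end{equation}
If $a\ge0$, then
\begin{equation}\label{qb}
q(t)\le\bigl(1+p^2(e^{at}-1)\bigr)^{-1/a},
\end{equation}
read as $e^{-p^2t}$ for $a=0$. In particular $\theta>0$ if $a\ge0$.
\end{lemma}

\begin{proof}
Summing over the branches gives $M(t)=\int_0^te^{s(t-r)}M^\br(r)\,dr$, so $M'=sM+M^\br$. In a branch, exactly $1+\sum_iR_i$ inserted nodes are joined to $K_0\cup\{c\}$, where $R_i$ is the copy of $R$ belonging to $H_i$. Hence $M^\br=1+kM-D$ and $\tilde M'=\lambda\tilde M-D$.

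If $c$ is not joined to $K_0$, then in each $H_j$ it is not joined to a prescribed other root node. This event has probability $q$, and it is independent of $R_i$ for $j\ne i$. Since $k\ge2$, we get $D\le q(1+kM)$, which proves \eqref{theta}.

Each common neighbour joins $0_1$ to $0_2$ with probability $p^2$, independently. So \eqref{qb} follows from \eqref{pgf}.
\end{proof}

\begin{lemma}\label{l2}
We have $S(t)\le C\bigl(M(t)+M(t)^2\bigr)+C\int_0^te^{\lambda(t-r)}\bigl(M(r)+M(r)^2\bigr)dr$. If the root-clique starts with weight $w$, then the mean and the variance of $R(t)$ are both multiplied by $w$.
\end{lemma}

\begin{proof}
Put $F=\E R(R-1)$ and $I(t)=\int_0^te^{s(t-r)}F^\br(r)\,dr$. With initial weight $w$, the mean is $wM$ and the second factorial moment is $wI+w(w+s)M^2$. This gives the second claim, and also $F=I+(1+s)M^2$.

From $R^\br\le1+\sum_iR_i$ we get $F^\br\le kF+2kM+k(k-1)M^2$. Thus $I'=sI+F^\br\le\lambda I+C(M+M^2)$. We integrate this and use $S=F+M$.
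\end{proof}

To obtain closed equations we record which root nodes are joined. Consider the real vector space whose basis is the set of partitions of $K_0$. We make it an algebra by taking the join of partitions as the product. Its unit $\one$ is the partition into singletons.

The maps $\chi_\pi(\mu)=\sum_{\pi'\le\pi}\mu_{\pi'}$, where $\pi'\le\pi$ means that $\pi'$ refines $\pi$, are algebra homomorphisms. By M\"obius inversion they identify the algebra with a power of $\mathbb R$. Real powers of $\mu$ are therefore defined, and smooth, where all $\chi_\pi(\mu)$ are positive.

A \emph{marked partition} is a pair $(\pi,\mathsf S)$, where $\mathsf S$ is a block of $\pi$. Multiplying it by $\pi'$ gives $\pi\vee\pi'$ with the block containing $\mathsf S$ marked. We use the $\ell^1$-norm $|\cdot|$ on both spaces.

Let $\mu(t)$ be the law of the partition of $K_0$ induced by the open paths of $H(t)$. Note that $\chi_\pi(\mu(t))\ge e^{-t}>0$. Let $\nu(t)$ be the vector whose $(\pi,\mathsf S)$-coordinate is the expected number of inserted nodes joined to $\mathsf S$, counted on the event that this partition is $\pi$. Then $|\nu|=M$. By the structure of a branch, $\mu^\br$ is a polynomial in $(p,\mu)$, and $\nu^\br$ is a polynomial in $(p,\mu,\nu)$ that is affine in $\nu$.

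\begin{lemma}\label{l3}
We have $\mu(0)=\one$, $\nu(0)=0$ and
\begin{equation}\label{ode}
\mu'=\mu^{1+s}\mu^\br-\mu,\qquad \nu'=\mu^{1+s}\nu^\br+(1+s)\mu^s\mu^\br\nu-\nu .
\end{equation}
\end{lemma}

\begin{proof}
If $\tau_i$ are the birth times of the children of $K_0$, then
\[
\mu(t)=\E\prod_i\mu^\br(t-\tau_i),\qquad \nu(t)=\E\sum_i\nu^\br(t-\tau_i)\prod_{j\ne i}\mu^\br(t-\tau_j).
\]
We apply \eqref{pgf} and its derivative with respect to $f$ in each coordinate $\chi_\pi$. This gives
\[
\mu(t)=\Bigl(\one+s\int_0^te^{s(t-r)}\bigl(\one-\mu^\br(r)\bigr)dr\Bigr)^{-1/s},\qquad
\nu(t)=\mu(t)^{1+s}\int_0^te^{s(t-r)}\nu^\br(r)\,dr .
\]
Differentiation yields \eqref{ode}.
\end{proof}

We next linearize at $p=0$, $\mu=\one$. Let $\iota_i$ be the linear map that makes $0_i$ a singleton. On marked partitions it also removes $0_i$ from $\mathsf S$, and it gives $0$ if $\mathsf S=\{0_i\}$. Let $[ij]$ be the partition whose only non-singleton block is $\{0_i,0_j\}$. Put
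\[
A=s+\sum_{i=1}^k\iota_i,\qquad \be_2=\sum_{i<j}\bigl([ij]-\one\bigr),\qquad \be_1=\sum_i(\one,\{0_i\}).
\]

\begin{lemma}\label{l4}
Write $\mu=\one+V$. For small $p$ and $|V|$,
\begin{equation}\label{lin}
V'=AV+p^2\be_2+\mathcal R(p,V),\qquad \nu'=\bigl(A+\mathcal E(p,V)\bigr)\nu+p\,\be_1+O(p^2+|V|),
\end{equation}
with smooth functions $\mathcal R=O(p^3+p|V|+|V|^2)$ and $\mathcal E=O(p+|V|)$. Moreover $A\be_2=a\be_2$ and $A\be_1=(a+1)\be_1$. For $t\ge0$ and every $V$ with coordinate sum zero,
\begin{equation}\label{semi}
|e^{tA}V|\le Ce^{at}|V|,\qquad e^{tA}(\pi,\mathsf S)=e^{(a+1)t}\sum_{0_i\in\mathsf S}(\one,\{0_i\})+O(e^{at}).
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ play the role of $0_i$ in $H_i$. Suppose that the edges at $c$ are closed, that $H_i$ induces $\pi$, and that all other $H_j$ induce $\one$. Then the branch induces $\iota_i\pi$, and likewise for marked partitions. If instead all $H_j$ induce $\one$, then one open edge at $c$ joins $c$ to a root node, and two are needed to join two root nodes. Inserting this into \eqref{ode} gives \eqref{lin}.

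The eigenvalues follow by counting the maps $\iota_i$ that fix a summand of $\be_2$ or $\be_1$. Finally, the $\iota_i$ are commuting idempotents, so
\[
e^{tA}=e^{\lambda t}\prod_i\bigl(e^{-t}+(1-e^{-t})\iota_i\bigr).
\]
The product makes each root node a singleton independently with probability $1-e^{-t}$. Two or more nodes are spared with probability $O(e^{-2t})$, and this gives \eqref{semi}.
\end{proof}

\subsection{The giant component}\label{s42}

The following lemma allows $p$ to depend on $n$.

\begin{lemma}\label{l5}
Let $t=\lambda^{-1}\log n$, $p=p_n$ and $\theta=\theta(p_n)$. Let $\kappa=\kappa_n$ satisfy $\kappa n\to\infty$ and $\theta=O(\kappa)$. Suppose that for every fixed $t_0$ the following hold as $n\to\infty$, with $C$ independent of $t_0$:
\begin{itemize}
\item[(a)] $m(t-t_0)=\theta+o(\kappa)$;
\item[(b)] $S(t-t_0)\le C\kappa^2n^2e^{-2\lambda t_0}$ and $\int_0^{t-t_0}e^{-\lambda r}S(r)\,dr\le\kappa^2n\bigl(Ce^{-\lambda t_0}+o(1)\bigr)$;
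\item[(c)] $q(t-t_0)\to0$, or $\theta=0$ for all $n$.
\end{itemize}
Then $L_{n,1}=\theta n+o_{\mathbb P}(\kappa n)$ and $L_{n,2}=o_{\mathbb P}(\kappa n)$.
\end{lemma}

\begin{proof}
\emph{The nodes joined to the root.} For each clique $K$ of $G(t_0)$, consider the branches attached to $K$ after time $t_0$. Let $R_K$ count their nodes that are joined to $K$ within them at time $t$. Then
\[
R(t)\le R^*:=N(t_0)+\sum_KR_K .
\]
Put $Z=N+1/\lambda$. Given $G(t_0)$, the $R_K$ are independent, and the weights of the cliques add up to $\lambda Z(t_0)$. By Lemma~\ref{l2}, the conditional mean of $R^*+1/\lambda$ is $n\,m(t-t_0)e^{-\lambda t_0}Z(t_0)$, and its conditional variance has mean at most $e^{\lambda t_0}S(t-t_0)$. It follows from (a) that
\[
\E\bigl(R^*-R(t)\bigr)=\frac n\lambda\bigl(m(t-t_0)-m(t)\bigr)=o(\kappa n).
\]
Together with (b) this gives
\[
\E\bigl|R(t)/n-\theta e^{-\lambda t_0}Z(t_0)\bigr|\le o(\kappa)+C\kappa e^{-\lambda t_0/2}.
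\]
Since $e^{-\lambda r}Z(r)$ converges in $L^1$, letting $t_0\to\infty$ shows that $R(t)=\theta N(t)+o_{\mathbb P}(\kappa n)$.

\emph{The other components.} For an inserted node $v$, born at time $b_v$, let $Y_v$ be the sum of the $k$ copies of $R(t-b_v)$ in its branch. A component with oldest node $v$ lies in this branch, so it has at most $1+Y_v$ nodes. Nodes are born with mean intensity $e^{\lambda b}db$, and hence
\begin{equation}\label{maxY}
\E\max_{b_v>t_0}Y_v^2\le k^2n\int_0^{t-t_0}e^{-\lambda r}S(r)\,dr .
\end{equation}
By (b) this is at most $\kappa^2n^2(Ce^{-\lambda t_0}+o(1))$.

Each edge of $G(t_0)$ lies in a clique born by time $t_0$. So if $q(t-t_0)\to0$, then with high probability all nodes of $G(t_0)$ are joined at time $t$. If instead $\theta=0$, then (a) gives $\E\sum_{b_v\le t_0}Y_v=o(\kappa n)$. In both cases we let $t_0\to\infty$. We find that the largest component of $G(t)$ has $\theta N(t)+o_{\mathbb P}(\kappa n)$ nodes, and that the same is true of the union of the two largest components.

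\emph{Return to discrete time.} Keep $p=p_n$ fixed, and let $X_j$ be either $L_{j,1}$ or $L_{j,1}+L_{j,2}$. Then $X_j$ is nondecreasing in $j$, and $(X_j)$ is independent of $N(t)$. As $N(t)/n$ has a gamma limit, the event $n\le N(t)\le(1+\varepsilon)n$ has probability bounded away from zero. On this event
\[
X_n\le X_{N(t)}\le(1+\varepsilon)\theta n+o_{\mathbb P}(\kappa n).
\]
By independence, the resulting bound on $X_n$ also holds unconditionally. The event $(1-\varepsilon)n\le N(t)\le n$ gives the matching lower bound.
\end{proof}

To prove Theorem~\ref{t1}, take $p$ fixed and $\kappa=1$. Condition (a) holds by the definition of $\theta$, and (b) follows from $S(r)\le\E N(r)^2\le Ce^{2\lambda r}$. For $a\ge0$, condition (c) follows from \eqref{qb}. For $a<0$ it is verified at the start of Subsection~\ref{s46}, without using Theorem~\ref{t1}.

\subsection{Degree exponent below three}

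Let $a>0$ and define $t_p$ by $p^2e^{at_p}=1$. Then
\[
pe^{(a+1)t_p}=e^{\lambda t_p/2}=p^{-\lambda/a},\qquad \frac\lambda a=\frac{\tau-1}{3-\tau},\qquad pt_p\to0\quad(p\to0).
\]

\begin{lemma}\label{l6}
For small $p$ and $t\le t_p$ we have $M(t)\le Cpe^{(a+1)t}$. For every real $x$, the quantity $p^{\lambda/a}M(t_p+x)$ has a positive finite limit as $p\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l4},
\[
V(t)=p^2\,\frac{e^{at}-1}{a}\,\be_2+\int_0^te^{(t-r)A}\mathcal R(p,V(r))\,dr .
\]
As long as $|V|$ is small, $z(t)=|V(t)|/(p^2e^{at})$ therefore satisfies
\[
z(t)\le C+C\int_0^t\bigl(p\,z(r)+p^2e^{ar}z(r)^2\bigr)dr .
\]
For $t\le t_p-x_0$ we have $\int_0^t(p+p^2e^{ar})\,dr\le pt_p+e^{-ax_0}/a$. Fix $x_0$ large and take $p$ small. A continuity argument then gives $|V(t)|\le Cp^2e^{at}$ for $t\le t_p-x_0$.

In particular $\int|\mathcal E|\,dt$ is bounded on this interval. The last error term in \eqref{lin} is harmless, because $\int e^{-(a+1)r}(p^2+|V|)\,dr=O(p^2)$. Variation of constants, \eqref{semi} and Gronwall's inequality now give $|\nu(t)|\le Cpe^{(a+1)t}$ on the same interval.

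Consider the functions $V(t_p+x)$ and $p^{\lambda/a}\nu(t_p+x)$ of $x\le-x_0$. They are $O(e^{ax})$ and $O(e^{(a+1)x})$, and they are equicontinuous by \eqref{lin}. By dominated convergence and $pt_p\to0$, every subsequential limit $(V_\infty,\nu_\infty)$ satisfies
\begin{align*}
V_\infty(x)&=\frac{e^{ax}}a\,\be_2+\int_{-\infty}^xe^{(x-y)A}\mathcal R(0,V_\infty(y))\,dy,\\
\nu_\infty(x)&=\frac{e^{(a+1)x}}{a+1}\,\be_1+\int_{-\infty}^xe^{(x-y)A}\mathcal E(0,V_\infty(y))\,\nu_\infty(y)\,dy .
\end{align*}
For two limits, the weighted difference $\Delta(x)=e^{-ax}|V_\infty(x)-\hat V_\infty(x)|$ is bounded and satisfies $\Delta(x)\le C\int_{-\infty}^xe^{ay}\Delta(y)\,dy$. Hence it vanishes. The same argument with the weight $e^{-(a+1)x}$ shows that $\nu_\infty$ is unique. So both functions converge for $x\le-x_0$.

By \eqref{ode} we have $\chi_\pi(\mu)'\ge-\chi_\pi(\mu)$. Thus, for $x$ in a bounded interval, $\mu(t_p+x)$ stays in a compact set on which the equations are smooth. The inhomogeneous term of the equation for $p^{\lambda/a}\nu$ tends to zero there. Continuous dependence on initial values and parameters now extends the convergence to all $x$.

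The limit is positive because $e^{-(a+1)x}\nu_\infty(x)\to\be_1/(a+1)$ as $x\to-\infty$ and $M$ is increasing. Monotonicity of $M$ and convergence at $x=0$ also extend the bound on $M$ up to $t_p$.
\end{proof}

By \eqref{qb} we have $q(t_p+x)\le e^{-x}$. So \eqref{theta} gives
\begin{equation}\label{tail}
\exp(-Ce^{-x})\le\frac{\theta(p)}{m(t_p+x)}\le1 .
\end{equation}
By Lemma~\ref{l6}, $p^{-\lambda/a}m(t_p+x)$ has a positive finite limit for each $x$. Letting $p\to0$ and then $x\to\infty$ in \eqref{tail} proves the first assertion of Theorem~\ref{t2}.

Since $m$ decreases, $M(r)\le Ce^{\lambda r-\lambda t_p/2}$ for $r\ge t_p$. Lemmas~\ref{l2} and \ref{l6} therefore yield
\begin{equation}\label{Sb}
e^{-\lambda r}S(r)\le\begin{cases}C\bigl(p+e^{a(r-t_p)}\bigr),&r\le t_p,\\ Ce^{\lambda(r-t_p)},&r\ge t_p,\end{cases}
\qquad\int_0^re^{-\lambda y}S(y)\,dy\le C\bigl(1+e^{\lambda(r-t_p)}\bigr).
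\end{equation}
Take $t=\lambda^{-1}\log n$ and $\kappa=p^{\lambda/a}$. Then $t-t_p=\frac2a\log\varphi_n$ and $\kappa^2n=e^{\lambda(t-t_p)}$.

If $\varphi_n\to\infty$, then \eqref{tail}, \eqref{Sb} and the bound on $q$ give the three conditions of Lemma~\ref{l5}. This proves the second assertion.

Suppose finally that $\varphi_n\asymp1$. The largest component of $G(t)$ has at most $k+R(t)+\max_vY_v$ nodes. By \eqref{maxY} and \eqref{Sb}, this bound has second moment $O(n)$. On the other hand, $0_1$ has $J(t)$ inserted neighbours, where $e^{-(a+1)t}J(t)$ has a positive limit. As $pe^{(a+1)t}\asymp\sqrt n$, the number of open edges at $0_1$ is of order $\sqrt n$ in probability. The two bounds pass to $G_n$ as in Lemma~\ref{l5}, using the events $N(t)\ge n$ and $N(t)\le n$. This completes the proof of Theorem~\ref{t2}.

\subsection{Random $2$-trees}

We first write out \eqref{ode} for $k=2$ and any $s$. Let $T$ be the probability that $0_1$ and $0_2$ are joined in $G(t)$, where the root edge may be used. Put $Q=1-T=(1-p)q$ and $U=q^s$. Let $B$ be the expected number of inserted nodes joined to $0_1$, counted on the event that the root nodes are not joined in $G(t)$. The expected number joined to both root nodes is then $M-2B\ge0$.

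A branch consists of two independent copies of $G(t)$ that meet in $c$. It joins the root nodes with probability $T^2$, and $D=Q^2+2QB$. The coordinate $(\one,\{0_1\})$ of $\nu^\br$ equals
\[
TQ+\bigl(B+Q(M-2B)\bigr)+TB .
\]
The three terms count $c$, the nodes in the copy at $0_1$, and the nodes in the copy at $0_2$. Thus $T(0)=p$, $M(0)=B(0)=0$, and
\begin{equation}\label{k2}
\begin{aligned}
T'&=Q\bigl(1-(1-T^2)U\bigr),\qquad M'=\lambda M+1-Q^2-2QB,\\
B'&=QU\bigl(TQ+QM+(3T-1)B\bigr)+\bigl((1+s)(1-T^2)U-1\bigr)B .
\end{aligned}
\end{equation}

Now let $s=0$, so that $U=1$ and $\lambda=2$. Put $x=Q/T$ and $b=B/Q$. Then $T=1/(1+x)$ and $x'=-Q$, so $xe^x=x_0e^{x_0-t}$ with $x_0=(1-p)/p$. With $x$ as the variable, the system becomes
\[
\frac{dM}{dx}=-\frac{2M+1-Q^2}{Q}+2Qb,\qquad \frac{db}{dx}=-T-M-(3T-1)b .
\]
Define
\begin{align*}
\Phi(x)&=8e^x(x^2-2x+3)-6(x+4),\qquad \Theta(x)=\int_0^x\frac{y\,\Phi'(y)}{1+y}\,dy,\\
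\Psi(x)&=x\Phi'-(1+2x)\Phi=-8e^x(x^3-3x^2+3x+3)+12(x^2+4x+2).
\end{align*}
We claim that $x\Phi M+\Psi b+\Theta$ is constant. Its derivative with respect to $x$ is
\[
\bigl(x\Phi'-(1+2x)\Phi-\Psi\bigr)M+\frac{2x^2\Phi+(1+x)\Psi'-(2-x)\Psi}{1+x}\,b+\Theta'-\frac{(1+2x)\Phi+\Psi}{1+x}.
\]
The coefficient of $M$ and the constant term vanish by the definitions of $\Psi$ and $\Theta$. The coefficient of $b$ vanishes on inserting $\Psi'=-8e^x(x^3-3x+6)+24(x+2)$.

At $t=0$ the constant equals $\Theta(x_0)$. As $t\to\infty$ we have $x\to0$, $\Phi\sim2x$, $\Psi=O(x^4)$ and $b\le M/Q=O(x^{-3})$. Hence
\[
\Theta(x_0)=\lim_{t\to\infty}2x^2M=x_0^2e^{2x_0}\,\theta .
\]
Since $\Phi'(y)=8(1+y^2)e^y-6$, this is the formula of Theorem~\ref{t3}. The asymptotic statement follows from $\Theta(x)\sim8x^2e^x$.

\subsection{Random Apollonian networks}

Here and in the next subsection we use the centre manifold theorem in the following form; see \cite[Chapter~2]{Car81} and \cite{Van89}.

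\smallskip\noindent
(CM) \emph{Let $z'=f_1(z,w)$, $w'=f_2(z,w)$ be a smooth finite-dimensional system with an equilibrium at the origin. Suppose that there $\partial_wf_1=0$, that $\partial_zf_1$ is nilpotent, and that all eigenvalues of $\partial_wf_2$ have negative real part. Then there is a $C^4$ function $\mathcal H$ with $\mathcal H(0)=0$ whose graph is locally invariant. There are also $C,\gamma>0$ with the following property, for all small $\delta>0$. A solution that is close enough to the origin at time $t_*$ satisfies $|w(t)-\mathcal H(z(t))|\le Ce^{-\gamma(t-t_*)}$ for $t\ge t_*$, as long as $|z|\le\delta$.}
\smallskip

Let $k=3$ and $s=-1$, so that $\lambda=2$ and $a=0$.

\emph{Removing the parameter.} Replace each edge by two parallel copies, each open with probability $p'=1-\sqrt{1-p}$. Give the root triangle one copy of each of its sides. When a triangle receives its child, its three copies pass to the three new triangles. Each new edge gives one copy to each of the two new triangles that contain it.

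In this subsection $\mu$ and $\nu$ refer to $H(t)$ together with the three copies at the root. This does not change $M$. After the birth of the first child $c$, the graph is a union of three independent graphs of the same kind. So $\mu'=\mu^\br-\mu$ and $\nu'=\nu^\br-\nu$, where the polynomials are evaluated at $p=0$. These are the equations \eqref{ode} for $p=0$, and $p$ now enters only through $\mu(0)$.

\emph{The connection probabilities.} Call the root nodes $x,y,z$. Let $u$ be the probability of the partition $\{xy|z\}$, and $v$ the probability of $\{xyz\}$. Then $g=u+v$ is the probability that $x$ and $y$ are joined. Initially $g(0)=p'+p'^2-p'^3=\frac p2+\frac38p^2+O(p^3)$ and $v(0)=O(p^2)$.

The derivative $g'$ is the probability that $x$ and $y$ are joined in the union of the three triangles, but not inside $xyc$. We distinguish whether $xyc$ induces the partition into singletons, or joins $c$ to exactly one of $x$ and $y$. This gives
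\[
g'=(1-3u-v)(2u^2+4uv+v^2)+2u\bigl(u+v+u(2u+v)\bigr).
\]
Two triangles that each join only one pair can join $x,y,z$ only if both pairs are outer sides. So $v'=-v+3u^2+O(gv+g^3)$. Near the origin we obtain
\begin{equation}\label{gv}
g'=4g^2-2gv-2g^3+O(v^2+g^2|v|+g^4),\qquad v'=-v+3g^2+O(|gv|+v^2+|g|^3).
\end{equation}
The exact formula also shows that $g'\ge g^2(1-g)$.

\emph{The mean size.} Let $X$ be the expected number of inserted nodes joined to $x$. It is a linear functional of the symmetric vector $\nu$, and $M/3\le X\le M$. Put $\rho=\nu/X$ and $\omega=1/X$.

The variables $(g,v,\rho,\omega)$ solve an autonomous polynomial system with the equilibrium $(0,0,\be_1,0)$. Its linearization is block triangular. The variable $g$ has eigenvalue $0$, and $v$ and $\omega$ have eigenvalue $-1$. The remaining block is $A-1$ on the symmetric vectors with $X=0$. By \eqref{semi}, its eigenvalues have real part at most $-1$. Thus (CM) applies, with $g$ as the slow variable.

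On the centre manifold, \eqref{gv} and invariance give $v=3g^2+O(g^3)$, and therefore
\[
g'=f(g):=4g^2-8g^3+O(g^4).
\]
There we also have $\rho=\be_1+O(g)$ and $\omega=O(g)$.

We now compute $X'/X$ on the manifold. The nodes joined to $x$ inside their own triangle contribute $2X$ to $X^\br$. Any other node needs a connection in a second triangle. To first order, the nodes attached to a given corner of a given triangle have mean number $X$, and there are three cases:
\begin{itemize}
\item the corner $c$ of $xyc$ or of $xzc$, each joined to $x$ from outside with probability $u$;
\item the corner $c$ of $yzc$, joined to $x$ with probability $2u$;
\item the corner $y$ or $z$ of $yzc$, each joined to $x$ with probability $u$.
\end{itemize}
The node $c$ itself contributes $O(g)=O(g\omega X)$. So on the manifold
\[
X'/X=\psi(g):=1+6g+O(g^2).
\]

\emph{The initial phase.} Put $t_0=p^{-1/2}$ and let $t\le t_0$. From $g'\le Cg^2$ we get $2g=p(1+O(\sqrt p))$. Then \eqref{gv} gives $v=O(p^2)$ and $g'=4g^2+O(p^3)$. Therefore
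\begin{equation}\label{g0}
\frac1{4g(t_0)}=\frac1{4g(0)}-t_0+o(1)=\frac1{2p}-\frac38-t_0+o(1).
\end{equation}
The node $c$ is joined to $x$ alone with probability $2u+O(p^2)$. Hence $\nu'=(A+O(p))\nu+p\,\be_1+O(p^{3/2})$. By \eqref{semi} and Gronwall's inequality, $\nu(t)=pe^t(\be_1+o(1))$ uniformly for $t_0/2\le t\le t_0$. In particular, the state at time $t_0/2$ tends to the equilibrium as $p\to0$.

\emph{The passage.} Fix a small $\delta$, and let $t_1$ be the time at which $g=\delta$. By (CM), for $t_0\le t\le t_1$ the distance to the centre manifold is $O(e^{-\gamma t/2})$. We have $f(g)\ge p^2/2$ on this interval, and $p^{-2}e^{-\gamma t_0/2}\to0$. We may therefore change variables and obtain
\[
\int_{t_0}^{t_1}\Bigl(2-\frac{X'}X\Bigr)dt=\int_{g(t_0)}^\delta\frac{2-\psi(g)}{f(g)}\,dg+o(1).
\]
The integrand on the right does not depend on $p$, and it equals $\frac1{4g^2}-\frac1g+O(1)$. So the integral is
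\[
\frac1{4g(t_0)}+\log g(t_0)+\text{const}+o(1).
\]
Using \eqref{g0}, $X(t_0)\sim pe^{t_0}$ and $g(t_0)\sim p/2$, we conclude that $e^{-2t_1}X(t_1)\sim Ce^{-1/(2p)}$.

\emph{The final phase.} As $p\to0$, the state at time $t_1$ converges to the point of the centre manifold with $g=\delta$. The quantities $\tilde M/X\ge1$ and $h$ are continuous functions of the state. Hence $m(t_1)\sim Ce^{-1/(2p)}$, and $h(t_1+r)$ converges for every $r\ge0$.

The three copies at the root are all closed with probability $(1-p')^3$, so $q\le C(1-g)$ for small $p$. From $g'\ge g^2(1-g)$ we get $h(t_1+r)\le Ce^{-\delta^2r}$. Thus $\int_{t_1}^\infty h$ converges to a finite limit, and \eqref{theta} proves Theorem~\ref{t4}.

\subsection{Degree exponent above three}\label{s46}

Let $k=2$ and $s=-1/d$, and put $\rho=B/\tilde M\in[0,\frac12]$ and $\omega=1/\tilde M$. Then $h=Q^2\omega+2Q\rho$.

Suppose that $Q$ does not tend to $0$. Then \eqref{k2} gives $\rho'\ge c_1-C\rho$ for $t\ge1$ and some $c_1>0$, with constants depending on $p$. So $h$ is eventually bounded below, and $\theta=0$. This is the fact needed for condition (c) in Subsection~\ref{s42}.

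\emph{The threshold.} With $\phi(T)=(1-T)^{d-1}(1+T)^d$, the first equation in \eqref{k2} reads
\begin{equation}\label{Tode}
T'=Q\Bigl(1-\bigl((1-p)\phi(T)\bigr)^{1/d}\Bigr).
\end{equation}

Let $d=1$. If $p<\frac12$, then $T\to p/(1-p)<1$, so $\theta=0$. If $p=\frac12$, then $Q=2/(t+4)$, $QU=\frac12$ and $\tilde M=M+1$. It follows that
\[
B'=\frac Q2(T+M-3B)\le\frac Q2\tilde M,\qquad h\le Q\le\frac12 .
\]
Hence $\rho'\le(Q-\rho)/2$, so $\rho=O(1/t)$ and $h=O(1/t^2)$. By \eqref{theta} we have $\theta(\frac12)>0$.

From now on let $d\ge2$. The function $\phi$ has its unique maximum on $[0,1]$ at $T_c=1/(2d-1)$, and $(1-p_c)\phi(T_c)=1$. Also $p_c<T_c$, because $\phi(T_c)<1/(1-T_c)$. If $p\le p_c$, then $T$ stays below $T_c$, so $\theta=0$. If $p>p_c$, then $Q$ decays exponentially, so $\theta>0$.

\emph{The critical solution.} The variables $(T,\rho,\omega)$ solve an autonomous system that depends smoothly on $p$, and $\omega'=-(\lambda-h)\omega$. At $p=p_c$ we have $T\to T_c$. Also $\omega\to0$, since the mean degree of $0_1$ tends to infinity.

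Put $Q_c=1-T_c$. At $T=T_c$ and $p=p_c$ we have $(1-T^2)U=1$ and $QU=\lambda/2$. So for $\omega=0$, equation \eqref{k2} becomes
\[
(2Q_c\rho)'=P(2Q_c\rho),\qquad P(y)=y^2-\frac{3d-2}d\,y+\frac{4(d-1)^2}{d(2d-1)} .
\]
Here $P(0)>0$ and $P(Q_c)=-Q_cT_c<0$. Thus $P$ is positive on $[0,\eta)$ and negative on $(\eta,Q_c]$. As $2Q_c\rho\in[0,Q_c]$, the critical solution converges to the equilibrium $(T_c,\eta/(2Q_c),0)$, where $h=\eta$.

The eigenvalues belonging to $\rho$ and $\omega$ are $P'(\eta)<0$ and $\eta-\lambda<0$. So (CM) applies with $z=(T-T_c,p-p_c)$. Let $\bar h(T,p)$ be the value of $h$ on the centre manifold.

\emph{The passage.} Fix a small $\delta$, and then a time $t_0$ at which the critical solution is close enough to the equilibrium. For $p>p_c$ let $t_1$ be the time at which $T=T_c+\delta/2$. As $p\downarrow p_c$ we have $t_1\to\infty$. Write
\[
-\log\theta=\int_0^{t_0}h\,dt+\int_{t_0}^{t_1}(h-\bar h)\,dt+\int_{t_1}^\infty h\,dt+\int_{t_0}^{t_1}\bar h\,dt .
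\]
The first three terms have finite limits as $p\downarrow p_c$. For the first, this is continuous dependence on $p$. In the second, the integrand converges pointwise and is $O(e^{-\gamma(t-t_0)})$. For the third, the state at time $t_1$ converges to a point of the centre manifold. Afterwards $h\le CQ$, and $Q$ decays at a uniform exponential rate by \eqref{Tode}.

For the last term, define $\sigma>0$ and an increasing analytic coordinate $\zeta$ near $T_c$ by
\[
1-p=(1-p_c)e^{-\sigma^2},\qquad \phi(T)=\phi(T_c)e^{-\zeta^2}.
\]
We have $(\log\phi)''(T_c)=-\frac{(2d-1)^3}{4d(d-1)}$, so $dT/d\zeta=\sqrt{8d(d-1)/(2d-1)^3}$ at $\zeta=0$. Equation \eqref{Tode} now reads $T'=Q(1-e^{-(\zeta^2+\sigma^2)/d})$. Hence the last term equals
\[
\int_{\zeta_-}^{\zeta_+}\frac{\Gamma(\zeta,\sigma^2)}{\zeta^2+\sigma^2}\,d\zeta,\qquad
\Gamma(0,0)=\frac{\eta d}{Q_c}\,\frac{dT}{d\zeta}\Big|_{\zeta=0}=\eta\sqrt{\frac{2d^3}{(d-1)(2d-1)}} ,
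\]
where $\Gamma$ is a $C^2$ function, $\zeta_+>0$ is fixed, and $\zeta_-$ has a negative limit.

Expand $\Gamma=\Gamma(0,0)+\Gamma_\zeta(0,0)\zeta+O(\zeta^2+\sigma^2)$. We integrate the first two terms explicitly and apply dominated convergence to the remainder. The integral is then $\pi\Gamma(0,0)/\sigma+\text{const}+o(1)$. Since $1/\sigma=\sqrt{(1-p_c)/(p-p_c)}+o(1)$, Theorem~\ref{t5} follows.

\subsection{Ising and Potts models}

By the Edwards--Sokal coupling \cite[Chapter~1]{Gri06}, $\mathcal O_n^2$ is the probability that two uniform nodes are joined in the random-cluster model with parameters $p$ and $\ell$. This measure lies stochastically between independent percolation with parameters $p/(p+\ell(1-p))$ and $p$ \cite[Chapter~3]{Gri06}. For independent percolation, Theorem~\ref{t1} shows that the probability converges to $\theta^2$. This proves the inequalities of Corollary~\ref{c1}. The other statements follow from Theorems~\ref{t1}, \ref{t2} and~\ref{t5}.

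\section{Conclusion}

We determined the percolation threshold of every evolving $k$-tree model and the way its giant component emerges. These graphs have bounded treewidth and high clustering. Even so, they show the same three regimes as locally tree-like preferential attachment graphs, separated at $\tau=3$, together with one discontinuous case. The recursive structure also gives more precise information than the logarithmic asymptotics of \cite{Rio05,EMO18}, including an exact formula for random $2$-trees.

The constants $C_{k,s}$ and $C_d$, and the constant in Theorem~\ref{t4}, are obtained as limits, and we have no closed form for them. It also remains to identify the limit law of $L_{n,1}/\sqrt n$ inside the window and the size of the largest component below the threshold. For the Potts model with $\tau\ge3$, Corollary~\ref{c1} gives only bounds, and the exact critical behaviour is not determined here.

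\end{document}
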